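# Viscous Aubry-Mather theory for the Vlasov equation with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessi proved a weak KAM theorem for the viscous Vlasov equation on $\mathbb T^p$ with $C^3$ potentials. We extend it to potentials in the Kato class, and show that this condition is also necessary for interactions bounded from below. For the Coulomb and Newton interactions, the Hopf-Lax semigroup has Lipschitz fixed points if $p\le3$ and no fixed point if $p\ge4$. The orbits of the semigroup are asymptotically almost periodic. They converge in the autonomous case, but not in general. Finally, for $p\le 3$ and a continuous external potential, the calibrated orbits form a Lipschitz graph over finitely many Fourier coefficients of the density.

## Introduction

Consider a cloud of particles on $\mathbb T^p=\mathbb R^p/\mathbb Z^p$, subject to an external potential $V(t,x)$ of period 1 in time and to an even pair potential $W$. Fix $\beta>0$ and $c\in\mathbb R^p$. If each particle also feels a Brownian noise, the Vlasov equation is replaced by the system
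$$\partial_tu+\tfrac1{2\beta}\Delta u-\tfrac12|c-\nabla u|^2-V-W*\rho=0,\tag{HJ}$$
$$\partial_t\rho=\tfrac1{2\beta}\Delta\rho-\operatorname{div}(\rho Y),\tag{FP}$$
with $Y=c-\nabla u$. Let $\mathcal M$ be the space of probability measures on $\mathbb T^p$ with the 1-Wasserstein distance $d_1$. For $U\in C(\mathcal M)$, the Hopf-Lax operator is
$$(\Psi^TU)(\mu)=\inf_Y\Big\{\int_0^T\!\!\int\Big[\tfrac12|Y|^2-\langle c,Y\rangle-V-\tfrac12W*\rho_t\Big]d\rho_t\,dt+U(\rho_T)\Big\}.\tag{1}$$
Here $Y$ ranges over the Lipschitz vector fields, and $\rho$ solves (FP) with $\rho_0=\mu$. We set $\Psi_\lambda U=\Psi^1U+\lambda$.

Building on [14] and [15], Bessi [4] treats $V\in C(\mathbb T,C^3(\mathbb T^p))$ and $W\in C^3(\mathbb T^p)$. He finds periodic solutions of (HJ)-(FP). His theorem 4 says that $\Psi_\lambda$ has a continuous fixed point for exactly one $\lambda$, and that there is a Lipschitz one. He asks whether $\Psi^1U$ is continuous for continuous $U$, and whether (1) is a minimum. For smooth potentials and more regular $U$, see [5] and [13].

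The closest later work is by Masoero [19] and Cardaliaguet and Masoero [7]. They obtain fixed points and convergence of the value function for autonomous potential mean field games. Their Hamiltonians and couplings need not be quadratic, as ours are, but they must be smooth. Without viscosity, convergence for autonomous, locally Lipschitz Hamiltonians is proved in [3]. None of these results allows an unbounded $W$, such as the potential of the Vlasov-Poisson system.

We take $V$ and $W$ Borel. Let $G_t=e^{t(\frac1{2\beta}\Delta+\langle c,\nabla\rangle)}$ and
$$k_f(\tau)=\sup_{s,x}\int_0^\tau G_r|f(s+r,\cdot)|(x)\,dr,\qquad k(\tau)=\tau+k_V(\tau)+\sup_x\int_0^\tau e^{r\Delta/\beta}|W|(x)\,dr .$$
Our hypothesis is that $V$ and $W$ belong to the Kato class (see [1]):

**(K)** $k(\tau)\to0$ as $\tau\to0$.

The regularity of the fixed points will be measured by the concave modulus
$$\omega(r)=r\int_{r^2}^\infty k(t\wedge1)\,t^{-3/2}dt=2\int_0^1\min(1,r/\sqrt t)\,dk(t).$$
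Let $V$ be bounded. If $W\in L^q$ with $q>p$, then (K) holds and $\omega(r)\le Cr$. This covers all bounded $W$, and the Coulomb potential for $p\le2$. If $W=\pm|x|^{-\alpha}$ with $\alpha>0$, then (K) holds exactly when $\alpha<\min(2,p)$, and $\omega(r)\le Cr^{2-\alpha}$ if moreover $\alpha>1$. The three-dimensional Coulomb and Newton potentials are borderline, with $\omega(r)$ of order $r|\log r|$, and we treat them separately:

**(C)** $p=3$, $V$ is bounded, and $W-\kappa|x|^{-1}$ is bounded for some $\kappa\in\mathbb R$.

Since optimal drifts are no longer Lipschitz, we work with *laws*, that is, probability measures $P$ on continuous paths $X$ in $\mathbb T^p$. We write $P_t$ for the law of $X_t$. On an interval $[s,t]$, let $R_\mu$ be the law of the diffusion with semigroup $G$ and initial distribution $\mu$. We write $R_x$ when $\mu=\delta_x$, and $E_x$ for its expectation. With $\operatorname{Ent}$ the relative entropy, we set $H(P)=H_{s,t}(P)=\operatorname{Ent}(P|R_{P_s})$. The action is
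$$\mathcal A_{s,t}(P)=\frac1\beta H(P)-\frac{|c|^2}2(t-s)-\int_s^t\!\!\int\big(V+\tfrac12W*P_r\big)dP_r\,dr,$$
or $+\infty$ if $H(P)=\infty$. By Girsanov's theorem, this is the integral in (1) when $P$ is the diffusion with drift $Y$.

For a function $f(t,x)$ we put
$$F=\int_s^tf(r,X_r)\,dr,\qquad K^f_{s,t}g(x)=E_x\big[e^Fg(X_t)\big].$$
A law $P$ is a *solution* if, for $f=f_P:=\beta(V+W*P_t)$, there is a function $v>0$ such that on every interval $[s,t]$
$$v_s=K^f_{s,t}v_t,\qquad P=R^v_{P_s},\quad\text{where}\quad R^v_\mu:=\frac{v_t(X_t)}{v_s(X_s)}\,e^FR_\mu .\tag{2}$$
This is the Feynman-Kac form of (HJ)-(FP), with $u=-\frac1\beta\log v+\frac12|c|^2t$ and $\rho_t=P_t$.

**Theorem 1.** *Assume (K). The action $\mathcal A_{0,1}$ attains its minimum among the laws with $P_0=P_1$. Every minimizer extends to a solution on $\mathbb R$ for which $P_t$ and $v_t/\int v_t$ have period 1.*

The next theorem is the basic estimate.

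**Theorem 2.** *Assume (K) and let $U\in C(\mathcal M)$.*

*1) $(\Psi^TU)(\mu)=\min\{\mathcal A_{0,T}(P)+U(P_T):P_0=\mu\}$.*

*2) For all integers $n\ge1$ we have $\Psi^nU=(\Psi^1)^nU$ and*
$$|\Psi^nU(\mu)-\Psi^nU(\mu')|\le C\,\omega(d_1(\mu,\mu')).$$
*The constant is independent of $n$, and depends on $U$ only through a bound on $\operatorname{osc}U=\max U-\min U$. Under (C), one can replace $\omega(r)$ by $r$.*

Thus the first question of [4] has a positive answer. For the second, one has to enlarge the class of drifts. Indeed, take $V=W=0$, $c=0$ and $U(\mu)=\int\varphi\,d\mu$, with $\varphi$ Lipschitz but not $C^1$. The only minimizer is $R^v_\mu$ with $v_T=e^{-\beta\varphi}$, and its drift is not Lipschitz.

Given a fixed point $\hat U$ of $\Psi_\lambda$, a law is *calibrated* if
$$\hat U(P_m)=\mathcal A_{m,n}(P)+(n-m)\lambda+\hat U(P_n)$$
for all integers $m<n$ in its time interval. Our main result is the following.

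**Theorem 3.** *1) Assume (K). There is exactly one $\lambda$ for which $\Psi_\lambda$ has a fixed point in $C(\mathcal M)$. All these fixed points have the modulus of continuity $C\omega$, with the same $C$. Under (C) they are uniformly Lipschitz.*

*2) Assume (K). For each fixed point and each $\mu\in\mathcal M$, a calibrated law on $[0,\infty)$ starts from $\mu$. Every calibrated law on $[0,\infty)$ or $\mathbb R$ is a solution. Under the hypotheses of [4], its drift is Lipschitz on bounded time intervals.*

*3) Conversely, let $k_V(\tau)\to0$ as $\tau\to 0$ and let $W$ be bounded from below. If $\Psi^1U$ is finite and continuous for one $U\in C(\mathcal M)$, in particular if some $\Psi_\lambda$ has a continuous fixed point, then (K) holds.*

For $V$ bounded and $W=\pm|x|^{-\alpha}$, we shall see that fixed points exist if and only if $\alpha<\min(2,p)$.

The proof in [4] uses a $C^3$ bound on $W*\rho_t$ that holds along all curves of measures. Here we only know that $W*P_t$ is in the Kato class when $P$ has finite entropy. This is enough for a Harnack inequality, which lets us move the initial distribution of a minimizer without changing the final one.

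From now on, $\lambda$ is the constant of theorem 3.

**Theorem 4.** *Assume (K) and let $U\in C(\mathcal M)$.*

*1) There is $U_*\in C(\mathcal M)$ such that $n\mapsto\Psi_\lambda^nU_*$ is almost periodic and $\|\Psi^n_\lambda U-\Psi_\lambda^nU_*\|_\infty\to0$.*

*2) If $V$ does not depend on time, then $U_T:=\Psi^TU+\lambda T$ converges uniformly to a fixed point as $T\to\infty$. Moreover, $\|U_{T+s}-U_T\|_\infty\le Cs/\sqrt T$ for $T\ge9$ and $0<s\le1$.*

*3) For every $\beta>0$ and every integer $q\ge2$, there is an example, with $p=1$, trigonometric polynomials $V,W$ and a smooth linear $U$, in which $\Psi^n_\lambda U$ tends to a cycle of minimal period $q$.*

Point 2) extends the convergence theorem of [7], for the Vlasov Lagrangian, to singular potentials and all continuous final conditions. Point 3) is a viscous counterpart of the example of Fathi and Mather [12]; see also [8].

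Lastly, following [11], let $\mathcal I(\hat U)$ be the set of the marginals $P_0$ of the laws calibrated on all of $\mathbb R$. In the classical theory, the corresponding set contains the Aubry and Mather sets. We prove a version of Mather's graph theorem [20] with a finite-dimensional base.

**Theorem 5.** *Assume (K), let $V$ be continuous and let $\hat U$ be a fixed point. Then $\mathcal I(\hat U)$ is nonempty and compact. Let $P,P'$ be calibrated on $\mathbb R$, with densities $\rho_t,\rho'_t$. Let $a_t=v_t/\int v_t$, and define $a'_t$ likewise.*

*1) $\|a_0-a_0'\|_{L^2}\le C\|\rho_0-\rho_0'\|_{L^2}$.*

*2) If $p\le3$, there is $N_0$ such that, for all $t\in\mathbb R$,*
$$\|\rho_t-\rho_t'\|_{L^2}+\|a_t-a_t'\|_{L^2}\le Ce^{C|t|}\max_{n\in\mathbb Z^p,\ |n|\le N_0}|\hat\rho_0(n)-\hat\rho'_0(n)| .$$
*The constants $C$ and $N_0$ depend only on $p,\beta,c,V,W$.*

Hence for $p\le3$, and in particular for Vlasov-Poisson, the time-one map of $\mathcal I(\hat U)$ is conjugate to a bi-Lipschitz homeomorphism of a compact subset of a Euclidean space.

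Theorem $j$ is proved in section $j$. We assume (K) everywhere except in the discussion of its necessity. Constants may always depend on $p,\beta,c,V,W$.

## §1. Periodic orbits

We first recall some standard facts on entropy; see [17], and [2] for their use in a mean field problem.

**(E1)** $E_P\Phi\le\operatorname{Ent}(P|Q)+\log E_Qe^\Phi$. Relative entropy is jointly convex and lower semicontinuous, and it satisfies the chain rule. In particular, $H$ is convex. Its sublevel sets are weakly compact, because the family $\{R_\mu\}$ is compact.

**(E2)** $H_{s,t}\ge H_{s,r}+H_{r,t}$. Equality holds for the concatenation of two laws with the same marginal at time $r$, obtained by making past and future independent given $X_r$. The same is then true of $\mathcal A$.

**(E3)** (Girsanov, Föllmer.) Let $dX=y_t\,dt+\beta^{-1/2}dw$, with $y$ adapted and $\int|y_t|^2dt$ bounded. Then the law of $X$ has $H\le\frac\beta2E\int|y_t-c|^2dt$, with equality if $y_t=Y(t,X_t)$. Conversely, every law with $H<\infty$ has an adapted drift $y$ for which equality holds.

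**Definition.** A function $f(t,x)$, possibly complex, is *$M$-tame* if $k_f\le Mk$ on $(0,1]$. Functions given on a time interval are extended by zero.

**Lemma 1.1.** *1) If $f$ is $M$-tame, then $E_x\exp\int_s^{s+1}|f(r,X_r)|dr\le C(M)$.*

*2) If $P,Q$ are laws on an interval of length $\tau$, then*
$$\iint|V|\,dP_r\,dr\le2k(\tau)(H(P)+1),\qquad\iint|W|*P_r\,dQ_r\,dr\le2k(\tau)(H(P)+H(Q)+1).$$
*In particular, $|W|*P_r$ is $2(H(P)+1)$-tame.*

*3) $\frac1{2\beta}H(P)-C(1+t-s)\le\mathcal A_{s,t}(P)\le\frac3{2\beta}H(P)+C(1+t-s)$.*

*4) Let $H(P^n)$ be bounded, $H(P)<\infty$, and $P^n_r\to P_r$ for every $r$. Then the $V$ term and the $W$ term of $\mathcal A(P^n)$ converge to those of $\mathcal A(P)$. Consequently, $\mathcal A$ has compact sublevel sets.*

**Proof.** By the Markov property, $E_x(\int_s^{s+\tau}|f|)^j\le j!\,k_f(\tau)^j$. This gives Khasminskii's inequality: $E_x\exp\int_s^{s+\tau}|f|\le2$ if $k_f(\tau)\le\frac12$. Iterating it, we get 1).

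For 2), apply this inequality and (E1) to $|V|/2k(\tau)$. Then do the same for $|W|(X-X')/2k(\tau)$ and the law $P\otimes Q$, noting that under the reference law $X-X'$ has generator $\Delta/\beta$. The last assertion follows by restricting $P$ to subintervals and taking $Q=R_x$.

To get 3), choose $\tau$ with $4k(\tau)\le1/2\beta$, and sum 2) over intervals of length at most $\tau$, using (E2).

For 4), let $V^\epsilon$ be a space-time mollification of $V$. Since $k_{V^\epsilon}\le k_V$, we have
$$k_{V-V^\epsilon}(\tau)\le2k_V(\delta)+C_{\delta,\tau}\|V-V^\epsilon\|_{L^1}\qquad\text{for all }\delta>0 .$$
Thus $k_{V-V^\epsilon}(\tau)\to0$. By the proof of 2), replacing $V$ with $V^\epsilon$ causes an error that tends to zero uniformly on the sublevel sets of $H$. For the continuous function $V^\epsilon$ the convergence is clear. The same argument works for $W$. The last assertion follows from 3) and (E1). ∎

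The next lemma is of a well-known type ([1], [23]). We give a proof because we only control $f$ forward in time.

**Lemma 1.2.** *Let $f$ be $M$-tame, $K=K^f$ and $\frac18\le T\le1$. The following statements, and their time translates, hold with $C=C(M)$.*

*1) $|K_{0,T}g(x)-K_{0,T}g(x')|\le C\|g\|_\infty\,\omega(|x-x'|)$.*

*2) If $f$ is real and $g\ge0$, then $\sup K_{T/2,T}g$ and $\sup K_{0,T}g$ are at most $C\inf K_{0,T}g$.*

*3) Let $f$ be real, defined for $t\in[0,\infty)$ or $t\in\mathbb R$. There is a positive $v$ with $v_s=K_{s,t}v_t$, unique up to a constant factor. If $g_n\ge0$ and $K_{0,n}g_n(x)=1$, then $K_{m,n}g_n\to v_m/v_0(x)$ uniformly as $n\to\infty$, for each integer $m\ge0$.*

**Proof.** Let $\phi_t=K_{t,T}g$ with $g$ bounded. By lemma 1.1, $\|\phi_t\|_\infty\le C\|g\|_\infty$.

1) We use Duhamel's formula
$$\phi_0=G_Tg+\int_0^TG_t(f_t\phi_t)\,dt\tag{1.1}$$
and the bound $\|\nabla G_th\|_\infty\le Ct^{-1/2}\|h\|_\infty$. We may assume $\|g\|_\infty=1$ and $r=|x-x'|<1$. The part of the integral over $[0,r^2]$ is at most $Ck(r^2)$. The part over $[\tau,2\tau]$ is $G_\tau$ applied to a function bounded by $Ck(\tau)$. Summing over $\tau=2^jr^2<1$, $j\ge0$, we get
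$$|\phi_0(x)-\phi_0(x')|\le C\Big(r+k(r^2)+\sum_\tau r\tau^{-1/2}k(\tau)\Big)\le C\omega(r).$$

2) By monotone convergence we may assume that $g$ is bounded. Let $m=\inf\phi_0$ and $T/2\le s<t\le T$. The Cauchy-Schwarz inequality and lemma 1.1 give
$$G_t(\sqrt{\phi_t})\le C\sqrt{\phi_0},\qquad \phi_s\le C\,(G_{t-s}\phi_t^2)^{1/2}.$$
The kernel of $G_t$ is bounded from below, so the first inequality yields $\int\sqrt{\phi_t}\le C\sqrt m$. The second then yields
$$\|\phi_s\|_\infty\le C(t-s)^{-p/4}\|\phi_t\|_{L^2}\le C(t-s)^{-p/4}\|\phi_t\|_\infty^{3/4}m^{1/4}.$$
Let $\Sigma=\sup_{T/2\le s<T}(T-s)^p\|\phi_s\|_\infty$, which is finite. Taking $t=(s+T)/2$, we find $\Sigma\le C\Sigma^{3/4}m^{1/4}$. Hence $\Sigma\le Cm$. This bounds $\phi_{T/2}$, and therefore $\phi_0$.

3) As in [4], we use Hilbert's projective metric on the cone of functions bounded away from $0$ and $\infty$. By 2), the image of this cone under $K_{n,n+1}$ has diameter bounded independently of $n$. By Birkhoff's theorem [6], these operators are uniform strict contractions. The images of the cone under $K_{m,n}$ are nested, so they shrink to a ray as $n\to\infty$. Choose $v_m$ on these rays so that $v_m=K_{m,m+1}v_{m+1}$, and put $v_s=K_{s,m}v_m$ for $s<m$. By 2), the functions $K_{n-1,n}g_n$ lie in the cone, and so do the time slices of any positive solution. Convergence and uniqueness follow. ∎

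For $v$ as in point 3), the law $R^v_\mu$ is Markov. By point 2), its transition probabilities over a unit interval satisfy
$$\Pi(x,\cdot)\ge\delta\,\Pi(x',\cdot)\quad\text{for all }x,x',\qquad\delta=\delta(M)>0.\tag{1.2}$$

**Definition.** Let $P,Q$ be laws on $[s,t]$ with finite $H$, and let $F$ be the path integral of $f_P$. We set
$$\mathcal L_P(Q)=H(Q)-E_QF,\qquad\mathcal W(Q-P)=\int_s^t\!\!\int W*(Q_r-P_r)\,d(Q_r-P_r)\,dr .$$

All these integrals converge absolutely by lemma 1.1. Since $W$ is even,
$$\beta[\mathcal A(Q)-\mathcal A(P)]=\mathcal L_P(Q)-\mathcal L_P(P)-\tfrac\beta2\mathcal W(Q-P).\tag{1.3}$$
If $v$ is given by lemma 1.2 for a potential equal to $f_P$ on $[s,t]$, then
$$\mathcal L_P(Q)=\operatorname{Ent}(Q|R^v_{Q_s})+\int\log v_t\,dQ_t-\int\log v_s\,dQ_s .\tag{1.4}$$

**Lemma 1.3.** *If $H(P)<\infty$ and $P$ minimizes $\mathcal A$ on a convex set of laws, then $P$ minimizes $\mathcal L_P$ on that set.*

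**Proof.** Apply (1.3) to $(1-\epsilon)P+\epsilon Q$. Since $H$ is convex,
$$0\le\epsilon[\mathcal L_P(Q)-\mathcal L_P(P)]-\tfrac\beta2\epsilon^2\mathcal W(Q-P).$$
Divide by $\epsilon$ and let $\epsilon\to0$. ∎

**Proof of theorem 1.** The laws with $P_0=P_1$ form a closed convex set containing $R_{dx}$. By lemma 1.1 there is a minimizer $P$. Extend $f_P$ periodically and let $v$ be given by lemma 1.2. By uniqueness, $v_{t+1}=Bv_t$ for some $B>0$. If $Q_0=Q_1$, then (1.4) reads
$$\mathcal L_P(Q)=\operatorname{Ent}(Q|R^v_{Q_0})+\log B.$$
By (1.2) and Doeblin's theorem, the time-one kernel of $R^v$ has an invariant measure. Hence the entropy above vanishes for some admissible $Q$. Lemma 1.3 now forces $P=R^v_{P_0}$. Concatenating copies of $P$ gives the periodic solution. ∎

## §2. The evolution equation

**Lemma 2.1.** *Point 1) of theorem 2 holds, and the infimum in (1) can be restricted to smooth fields.*

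**Proof.** The minimum over laws exists by lemma 1.1, and by (E3) it is at most $\Psi^TU(\mu)$.

Let $P$ be a minimizer, with drift $y$. Define vector measures $m_t$ by $\int h\,dm_t=E[h(X_t)y_t]$. Then $\partial_tP_t=\frac1{2\beta}\Delta P_t-\operatorname{div}m_t$. We write $\sigma G_t$ for the action of $G_t$ on a measure $\sigma$; this is a convolution with a smooth positive kernel. Set $\rho^\epsilon_t=\mu G_t$ and $Y^\epsilon=c$ for $t\le\epsilon$, and
$$\rho^\epsilon_t=P_{t-\epsilon}G_\epsilon,\qquad Y^\epsilon_t=(m_{t-\epsilon}G_\epsilon)/\rho^\epsilon_t\qquad\text{for }\epsilon<t\le T .$$
This pair solves (FP), and $Y^\epsilon\in L^2(0,T;C^j)$ for every $j$. By uniqueness for (FP), the $\rho_t^\epsilon$ are the marginals of the diffusion $P^\epsilon$ with drift $Y^\epsilon$ and initial distribution $\mu$.

Jensen's inequality and (E3) give $H(P^\epsilon)\le H(P)$. Also, $\rho^\epsilon_t\to P_t$ for all $t$. By point 4) of lemma 1.1,
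$$\limsup_{\epsilon\to0}\,[\mathcal A(P^\epsilon)+U(P^\epsilon_T)]\le\mathcal A(P)+U(P_T).$$
Finally, approximate $Y^\epsilon$ by smooth fields in $L^2(0,T;C^1)$. By Gronwall's lemma, the diffusions converge uniformly, path by path. Hence their entropies and marginals converge, and so do their actions. ∎

**Lemma 2.2.** *There is $C_0$ such that $\operatorname{osc}\Psi^1U\le\frac12\operatorname{osc}U+C_0$ for all $U\in C(\mathcal M)$.*

**Proof.** Let $X$, with law $P$, be the diffusion of a smooth field that is optimal within 1 for $\Psi^1U(\mu)$. Comparing with $Y\equiv c$ and using lemma 1.1, we get
$$H(P)\le C(1+\operatorname{osc}U).\tag{2.1}$$
Given $\mu'$, choose a random $\xi\in[0,1]^p$ such that $X_0+\xi$ has law $\mu'$ and $(X_0,\xi)$ is independent of the noise. For $\tau\in(0,1)$, let $P'$ be the law of $X_t+(1-t/\tau)^+\xi$. By (E3),
$$H(P')\le(1+\tau)H(P)+C\tau^{-2}.$$
Since $P'_t=P_t$ for $t\ge\tau$, point 2) of lemma 1.1 gives $\mathcal A(P')\le\mathcal A(P)+Ck(\tau)H(P)+C_\tau$. The final distributions agree, so by (2.1) it suffices to fix $\tau$ small. ∎

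**Lemma 2.3.** *Let $P$ have finite action and minimize $\mathcal A_{0,n}$ among the laws with the same end marginals. Let $\mu=P_0$ and $f=f_P$.*

*1) $P=g(X_0,X_n)e^FR_\mu$ for some Borel $g\ge0$.*

*2) Let $n=1$ and $H(P)\le M$. For each $\mu'$ there is a law $P'$ with $P'_0=\mu'$, $P'_1=P_1$ and*
$$\mathcal A(P')\le\mathcal A(P)+C(M)\,\omega(d_1(\mu,\mu')).$$

**Proof.** 1) Let $\tilde R$ be the measure $e^FR_\mu$, normalized. On the laws starting from $\mu$, the functionals $\mathcal L_P$ and $\operatorname{Ent}(\cdot|\tilde R)$ differ by a constant. They are finite together by (E1), since $F$ has all exponential moments. By lemma 1.3, $P$ minimizes $\operatorname{Ent}(\cdot|\tilde R)$ among the laws with the same distribution of $(X_0,X_n)$. By the chain rule, $P$ and $\tilde R$ then have the same conditional laws given $(X_0,X_n)$, which is the claim.

2) We modify $P$ on $[0,\frac12]$ only. Until the last step, $F$, $\mathcal L_P$ and $\mathcal W$ refer to this interval, and $K=K^f_{0,1/2}$.

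**Step 1: the competitor.** Put $\psi_x=K^f_{1/2,1}g(x,\cdot)$. For $\mu$-almost every $x$, the law of $P$ on $[0,\frac12]$ given $X_0=x$ is
$$P^x=e^F\psi_x(X_{1/2})R_x .$$
Since $K\psi_x(x)=1$, point 2) of lemma 1.2 gives $\psi_x\le C$.

For bounded $h\ge0$, points 1) and 2) of the same lemma give
$$|Kh(x)-Kh(x')|\le C\omega(|x-x'|)\|K^f_{1/4,1/2}h\|_\infty\le C\omega(|x-x'|)\,Kh(x').$$
Therefore $K(x,dy)=\vartheta_{x,x'}(y)K(x',dy)$, for a jointly measurable $\vartheta\ge0$ with
$$|\vartheta_{x,x'}-1|\le C\omega(|x-x'|).\tag{2.2}$$
Let $\pi$ be an optimal plan for $d_1(\mu,\mu')$, and set
$$Q^{x,x'}=e^F(\psi_x\vartheta_{x,x'})(X_{1/2})R_{x'},\qquad Q=\int Q^{x,x'}d\pi .$$
The laws $Q^{x,x'}$ and $P^x$ have the same marginal at time $\frac12$. Thus $Q_0=\mu'$ and $Q_{1/2}=P_{1/2}$.

**Step 2: the linear part.** By joint convexity, $H(Q)\le\int\operatorname{Ent}(Q^{x,x'}|R_{x'})\,d\pi\le C$. The same inequality and (2.2) give
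$$\mathcal L_P(Q)\le\int E_{Q^{x,x'}}\log(\psi_x\vartheta_{x,x'})(X_{1/2})\,d\pi\le\mathcal L_P(P)+C\int\omega(|x-x'|)\,d\pi .$$

**Step 3: the quadratic part.** The function $b=W*(Q_t-P_t)$ is $C$-tame by lemma 1.1. If $B$ is its path integral, then $\mathcal W(Q-P)=E_QB-E_PB$. Moreover,
$$E_{Q^{x,x'}}B-E_{P^x}B=E_{x'}\big[Be^F\big(\psi_x(\vartheta_{x,x'}-1)\big)(X_{1/2})\big]+\Gamma'(0),$$
where
$$\Gamma(z)=K^{f+zb}_{0,1/2}\psi_x(x')-K^{f+zb}_{0,1/2}\psi_x(x).$$
By (2.2), the first term is at most $C\omega(|x-x'|)$ in modulus. The function $\Gamma$ is entire, and point 1) of lemma 1.2 bounds it by $C\omega(|x-x'|)$ on $|z|\le1$. Cauchy's estimate gives the same bound for $\Gamma'(0)$. Hence
$$|\mathcal W(Q-P)|\le C\int\omega(|x-x'|)\,d\pi .$$

**End of the proof.** Let $P'$ be the concatenation of $Q$ with $P|_{[1/2,1]}$. The claim follows from (E2), (1.3), steps 2 and 3, and the concavity of $\omega$. ∎

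**Lemma 2.4.** *Under (C), point 2) of lemma 2.3 holds with $r$ in place of $\omega(r)$.*

**Proof.** In the last proof, $\omega$ entered only through point 1) of lemma 1.2. We applied it with $T\in\{\frac14,\frac12\}$ to the potentials
$$f^z_t=f_t+zb_t=\beta V_t+W*\sigma_t,\qquad\sigma_t=(\beta-z)P_t+zQ_t,\qquad|z|\le1.$$
So let $\phi_t=K^{f^z}_{t,T}g$ with $|g|\le1$. It suffices to show that $\phi_0$ is $C$-Lipschitz.

We have $k(t)\le C\sqrt t$ on $(0,1]$, and hence $\omega(r)\le C\sqrt r$. For $t\le\frac18$ we claim that

(a) $|\phi_t(y)-\phi_0(x)|\le C(|x-y|^{1/2}+t^{1/4})$;

(b) $\|f^z_t\|_\infty\le Ct^{-1/2}$;

(c) $\sigma_t-\sigma_0G_t$ has total variation at most $Ct^{1/4}$.

Indeed, $\phi_t$ is $\frac12$-Hölder by lemma 1.2, and $|\phi_0-G_t\phi_t|\le Ck(t)$ by Duhamel's formula. This gives (a).

Both $P$ and $Q$ are mixtures of probability measures $e^F\psi(X_{1/2})R_x$ with $0\le\psi\le C$. Under such a measure, the Cauchy-Schwarz inequality gives
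$$E|W(y-X_t)|\le C\big(E_xW(y-X_t)^2\big)^{1/2}\le Ct^{-1/2},$$
which proves (b). Next, $\chi_t=K^f_{t,1/2}\psi$ satisfies (a), and $\chi_0(x)=1$. So for $|\zeta|\le1$,
$$E\zeta(X_t)=K^f_{0,t}(\chi_t\zeta)(x)=G_t(\chi_t\zeta)(x)+O(k(t))=G_t\zeta(x)+O(t^{1/4}),$$
which proves (c).

We now differentiate the kernel of $G_t$. By (a) and (b),
$$\nabla G_t(f^z_t\phi_t)(x)=\phi_0(x)\nabla G_tf^z_t(x)+O(t^{-3/4}).$$
We have $G_t(W*(\sigma_0G_t))=(e^{t\Delta/\beta}W)*\sigma_0$ and $\|\nabla G_tW\|_\infty\le C/t$. Thus (c) gives
$$\nabla G_tf^z_t=(\nabla e^{t\Delta/\beta}W)*\sigma_0+O(t^{-3/4}).$$
Since $\Delta|x|=2/|x|$, we can write $W=\Delta W_0+W_1$ with $W_0$ Lipschitz and $W_1$ bounded. Therefore
$$\int_\epsilon^{1/8}\nabla e^{t\Delta/\beta}W\,dt=\beta\big(e^{\Delta/8\beta}-e^{\epsilon\Delta/\beta}\big)\nabla W_0+O(1)$$
is bounded uniformly in $\epsilon$. It follows that the functions
$$G_{1/8}\phi_{1/8}+\int_\epsilon^{1/8}G_t(f_t^z\phi_t)\,dt$$
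are uniformly Lipschitz. By (1.1), they converge uniformly to $\phi_0$ as $\epsilon\to0$. ∎

**Proof of theorem 2.** Point 1) is lemma 2.1. A minimizer for $\Psi^1U(\mu)$ satisfies (2.1), so lemmas 2.3 and 2.4 give point 2) for $n=1$. In particular, $\Psi^1$ maps $C(\mathcal M)$ into itself. The identity $\Psi^n=(\Psi^1)^n$ follows from point 1), (E2) and the periodicity of $V$. By lemma 2.2, $\operatorname{osc}\Psi^nU\le\max(\operatorname{osc}U,2C_0)$ for all $n$. The general case thus follows from the case $n=1$. ∎

## §3. Fixed points

By its definition, $\Psi^1$ commutes with the addition of constants and does not increase distances in $C(\mathcal M)$.

**Proof of theorem 3.** 1) Fix $\mu_0\in\mathcal M$ and consider the closed convex set
$$\{U\in C(\mathcal M):U(\mu_0)=0,\ \operatorname{osc}U\le2C_0\}.$$
By lemma 2.2, the continuous map $U\mapsto\Psi^1U-\Psi^1U(\mu_0)$ sends this set into itself. Its image is relatively compact, by theorem 2 and the Ascoli-Arzelà theorem. Schauder's theorem gives $\hat U$ and $\lambda$ with $\Psi_\lambda\hat U=\hat U$.

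If $(\hat U',\lambda')$ is another such pair, then $n|\lambda-\lambda'|\le2\|\hat U-\hat U'\|_\infty$ for all $n$, so $\lambda=\lambda'$. By lemma 2.2, every fixed point has oscillation at most $2C_0$. Theorem 2 then gives the modulus of continuity.

2) Choose a minimizer for $\Psi^1\hat U(\mu)$, then a minimizer starting from its final distribution, and so on. By (E2), their concatenation is calibrated.

Now let $P$ be any calibrated law on $[0,\infty)$ or $\mathbb R$. By lemma 1.1, $H_{n,n+1}(P)\le C$ for all $n$, and so $f=f_P$ is $C$-tame. Let $v$ be given by lemma 1.2.

The restriction of $P$ to $[0,n]$ minimizes the action for its end marginals. By lemma 2.3 it equals $g_n(X_0,X_n)e^FR_{P_0}$, where $K_{0,n}[g_n(x,\cdot)](x)=1$ for $P_0$-almost every $x$. Thus, for $m<n$, the density of $P|_{[0,m]}$ with respect to $R_{P_0}$ is
$$\exp\Big(\int_0^mf(t,X_t)dt\Big)\,K_{m,n}[g_n(X_0,\cdot)](X_m).$$
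By point 3) of lemma 1.2, the last factor tends to $v_m(X_m)/v_0(X_0)$ as $n\to\infty$. The same argument works from any integer initial time, and (2) follows.

Under the hypotheses of [4], $v$ is locally in $C(C^3)\cap C^1(C^1)$, by formula (1.13) and lemma 2.1 of that paper. Hence the drift $c+\frac1\beta\nabla\log v$ is Lipschitz on bounded time intervals.

3) Adding a constant, we may assume $W\ge0$. Let $J(Y,\mu)\in[-\infty,\infty)$ be the quantity in braces in (1). If (K) fails, there are $\delta>0$, $\tau_n\to0$ and $x_n\to x$ such that
$$\int_0^{\tau_n}e^{t\Delta/\beta}W(x_n)\,dt\ge\delta.$$
Put $\mu_n=\frac12(\delta_0+\delta_{x_n})$ and $\mu=\frac12(\delta_0+\delta_x)$.

Fix a Lipschitz field $Y$. Let $Y_n$ equal $c$ on $[0,\tau_n]$ and $Y$ on $[2\tau_n,1]$, and let it be a convex combination of the two in between, with weights affine in $t$. Let $\rho^n$ and $\rho$ solve (FP) with data $(Y_n,\mu_n)$ and $(Y,\mu)$. By Gronwall's lemma, the diffusions converge. Hence the kinetic terms and the final costs converge. So do the $V$ terms, since that part of lemma 1.1 does not involve $W$.

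For fixed $t>0$, the densities $\rho^n_t\otimes\rho_t^n$ have bounded entropy. They therefore converge weakly in $L^1$ to $\rho_t\otimes\rho_t$. Truncating $W$, we obtain
$$\liminf_n\int W*\rho^n_t\,d\rho^n_t\ge\int W*\rho_t\,d\rho_t .$$
On $[0,\tau_n]$, the two cross terms give
$$\frac12\int_0^{\tau_n}\!\!\int W*\rho^n_t\,d\rho^n_t\,dt\ge\frac\delta4 .$$
By Fatou's lemma on $[\tau_n,1]$, we conclude that $\limsup J(Y_n,\mu_n)\le J(Y,\mu)-\delta/4$. Taking the infimum over $Y$,
$$\limsup_n\Psi^1U(\mu_n)\le\Psi^1U(\mu)-\delta/4 .$$
So $\Psi^1U$ cannot be finite and continuous. ∎

**Remark 3.1.** Let $V$ be bounded and $W=\pm|x|^{-\alpha}$ with $\alpha\ge\min(2,p)$. Then $\Psi^1U(\delta_0)=\mp\infty$. Indeed, if $\alpha\ge p$, every probability measure has infinite interaction energy. If $\alpha\ge2$, two independent particles starting from $0$ with bounded drift are within $C\sqrt t$ of each other with probability at least $\frac12$, and $\int_0^1t^{-\alpha/2}dt=\infty$. In particular, there is no fixed point for the Coulomb or Newton potential when $p\ge4$.

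**Remark 3.2.** In general, the modulus $\omega$ cannot be improved. Take $p\ge2$, $c=0$, $W=0$ and $V=|x|^{-\alpha}$ with $1<\alpha<2$. By (1.4), $-\frac1\beta\int\log v\,d\mu$ is a fixed point, where $v$ is the ground state of $-\frac1{2\beta}\Delta-\beta V$. Near $0$ we have $-\Delta v\ge C^{-1}|x|^{-\alpha}$. Taking spherical means gives $v(0)-\min_{|x|=r}v\ge C^{-1}r^{2-\alpha}$ for small $r$.

## §4. Asymptotics of the semigroup

For a density $\rho$, we put $S(\rho)=\int\rho\log\rho\ge0$ and $I(\rho)=\int|\nabla\rho|^2/\rho$. Since the kernel of $G_1$ is bounded,
$$S(P_{t+1})\le H_{t,t+1}(P)+C.\tag{4.1}$$

Let $V$ be independent of time, let $Y$ be smooth, and let $\rho$ be a smooth positive solution of (FP) on $[s,t]$. Nelson's current velocity $Z=Y-\frac1{2\beta}\nabla\log\rho$ satisfies $\partial_t\rho+\operatorname{div}(\rho Z)=0$. Hence $\frac d{dt}S(\rho)=\int\langle Z,\nabla\rho\rangle$. Expanding $|Y|^2$, we obtain the classical identity
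$$\mathcal A_{s,t}=\int_s^t\Big[\int\big(\tfrac12|Z|^2-\langle c,Z\rangle\big)\rho\,dx+\mathcal E(\rho_r)\Big]dr+\frac{S(\rho_t)-S(\rho_s)}{2\beta},\tag{4.2}$$
where
$$\mathcal E(\rho)=\frac{I(\rho)}{8\beta^2}-\int\big(V+\tfrac12W*\rho\big)\rho\,dx .$$

**Proof of theorem 4.** 1) We follow Dafermos and Slemrod [9]. The orbit of $U$ stays at bounded distance from a fixed point, and it is equicontinuous by theorem 2. Its set $\Omega$ of limit points is therefore compact, and $\Psi_\lambda\Omega=\Omega$. A nonexpansive map of a compact metric space onto itself is an isometry, and its orbits are almost periodic.

Let $\Psi_\lambda^{n_j}U\to U'$. Choose $U_j\in\Omega$ with $\Psi^{n_j}_\lambda U_j=U'$, and pass to a subsequence along which $U_j\to U_*$. Then
$$\|\Psi^{n_j}_\lambda U-\Psi_\lambda^{n_j}U_*\|_\infty\le\|\Psi^{n_j}_\lambda U-U'\|_\infty+\|U_j-U_*\|_\infty\to0 .$$
The claim follows, because the distance between the two orbits is nonincreasing.

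2) We change the speed of almost minimal curves, as is done in finite dimension in [10]. Fix $\mu$ and put $g(T)=U_T(\mu)$. By (E2), lemma 1.1 and the existence of a fixed point, $g$ is bounded uniformly in $T$ and $\mu$.

Let $T\ge3$, and let $Y$ be a smooth field that is optimal within $\epsilon\le1$ for $\Psi^TU(\mu)$. Its law has $H\le CT$ by lemma 1.1. The expansion of $|Y|^2$ and (4.1) give
$$\mathcal T:=\frac12\int_1^T\!\!\int|Z|^2\rho\le\frac12\int_1^T\!\!\int|Y|^2\rho+\frac{S(\rho_1)}{2\beta}\le CT .$$
Keep the motion on $[0,1]$, and then run through $\rho|_{[1,T]}$ in time $\theta(T-1)$. The new curve solves (FP) with drift $\theta^{-1}Z+\frac1{2\beta}\nabla\log\rho$, and it has the same endpoint. By (4.2), its action is $\mathcal T/\theta$ plus an affine function of $\theta$. Taking $\theta=1\pm s/(T-1)$ and letting $\epsilon\to0$, we get
$$g(T+s)+g(T-s)-2g(T)\le Cs^2/T .$$

Let $T\ge9$, $D=g(T+s)-g(T)$ and $j=\lceil\sqrt T/s\rceil$, so that $js\le T/2$. Summing the last inequality twice, we find
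$$g(T+js)-g(T)\le jD+Cj^2s^2/T,\qquad g(T)-g(T-js)\ge jD-Cj^2s^2/T .$$
Since $g$ is bounded, $|D|\le C/j\le Cs/\sqrt T$.

In particular, every element of $\Omega$ is a fixed point. By 1), $U_n$ converges to one of them. The estimate on $D$ extends the convergence to real $T$.

3) For a large constant $A$, take
$$c=\tfrac1q,\qquad V(t,x)=A(\cos2\pi(qx-t)-1),\qquad W(x)=A(\cos2\pi x-1).$$
Let $\Theta^T$ be the autonomous semigroup with $c=0$, the same $W$, and the external potential $A(\cos2\pi qy-1)$. Let $\tau$ be the translation of measures by $1/q$, which is a symmetry of $\Theta^T$. The change of variable $y=x-t/q$ gives
$$\Psi^nU=(\Theta^nU)\circ\tau^n-nc^2/2 .\tag{4.3}$$

For $\Theta$ we have $\mathcal E=I/8\beta^2+A\Phi$, where
$$\Phi(\mu)=\int(1-\cos2\pi qy)\,d\mu+\frac12\iint(1-\cos2\pi(y-y'))\,d\mu\,d\mu .$$
The function $\Phi$ is continuous and nonnegative, and it vanishes only at the measures $\delta_{j/q}$. Thus $e=\min\mathcal E$ is $o(A)$ as $A\to\infty$.

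A minimizer $\bar\rho$ exists, by the direct method applied to $\sqrt\rho\in H^1$. It is smooth and positive, because $\sqrt{\bar\rho}$ is a nonnegative solution of a Schrödinger equation with smooth potential. Since $\Phi(\bar\rho)\to0$, after applying a power of $\tau$ we may assume that $\bar\rho\to\delta_0$ as $A\to\infty$. Moreover, $\|\bar\rho\|_\infty\le1+\sqrt{I(\bar\rho)}$ and $I(\bar\rho)\le8\beta^2e$, so $S(\bar\rho)=O(\log A)$.

Choose a smooth $\zeta\ge0$ with $\zeta(0)=0$ and $\zeta(j/q)=1$ for $0<j<q$. Set $U(\mu)=\sqrt A\int\zeta\,d\mu$. Formula (4.2), with the constant curve for the upper bound, gives
$$-S(\bar\rho)/2\beta\le\Theta^nU(\bar\rho)-ne\le U(\bar\rho)=o(\sqrt A).\tag{4.4}$$

Now consider a smooth curve starting from $\tau^j\bar\rho$, with $0<j<q$, and put $z(t)=\int\zeta\rho_t$. For $A$ large, $z(0)>\frac23$. If $z(n)\ge\frac13$, the final cost is at least $\sqrt A/3$. Otherwise $z$ crosses $[\frac13,\frac23]$. While $z$ is in this interval, $\Phi$ is bounded from below by a positive constant, by compactness. Since $\dot z=\int\zeta'Z\rho$, for $A$ large we have there
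$$\tfrac12\int|Z|^2\rho+\mathcal E(\rho)-e\ge C^{-1}(\dot z^2+A)\ge C^{-1}\sqrt A\,|\dot z|,$$
with $C$ independent of $A$. The left side is nonnegative at all other times. In both cases, (4.2) and lemma 2.1 give
$$\Theta^nU(\tau^j\bar\rho)-ne\ge C^{-1}\sqrt A-O(\log A).\tag{4.5}$$

Fix $A$ large. By (4.4) and point 2), $\Theta^nU-ne$ converges to some $U_\infty$. By (4.4) and (4.5), $U_\infty(\bar\rho)<U_\infty(\tau^j\bar\rho)$ for $0<j<q$. By (4.3), $\lambda=c^2/2-e$ and $\Psi^n_\lambda U-U_\infty\circ\tau^n\to0$. The limit cycle has minimal period $q$. ∎

## §5. The graph theorem

In this section $V$ is continuous, $\hat U$ is a fixed point, and $\|\cdot\|$ is the $L^2$ norm. Let $P$ be calibrated on $\mathbb R$. It is a solution by theorem 3, and we write
$$\rho_t=a_tb_t,\qquad a_t=v_t\Big/\int v_t .$$

**Lemma 5.1.** *The functions $a_t$ and $b_t$ lie between $C^{-1}$ and $C$, and they have the modulus of continuity $C\omega$.*

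**Proof.** For $a_t$ this follows from lemma 1.2, since $f_P$ is $C$-tame.

By (2), $\rho_t/v_t=K_{s,t}^*(\rho_s/v_s)$. The time reversal of $R_{dx}$ is the same law with $-c$ in place of $c$. Hence the adjoint $K^*_{s,t}$ is the Feynman-Kac operator with drift $-c$ and time-reversed potential. By (4.1), on $[n,n+1]$ we have
$$\operatorname{Ent}(P|R_{dx})=S(\rho_n)+H_{n,n+1}(P)\le C .$$
This quantity is invariant under time reversal, so it bounds $H$ for the reversed law. By lemma 1.1 and the boundedness of $V$, the reversed potential is $C$-tame for the drift $-c$. Thus lemma 1.2 applies to $\rho_t/v_t$, which is proportional to $b_t$. Since $\int a_tb_t=1$, the claim follows. ∎

**Lemma 5.2.** *For every bounded probability density $\nu$,*
$$\Big|\beta\hat U(\nu)-\beta\hat U(\rho_0)+\int(\nu-\rho_0)\log a_0\Big|\le C\|\nu-\rho_0\|^2 .$$

**Proof.** Let $Q=\frac\nu{\rho_0}(X_0)P$, a law on $\mathbb R$. Then
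$$\frac{Q_t}{P_t}(X_t)-1=E_P\Big[\frac\nu{\rho_0}(X_0)-1\,\Big|\,X_t\Big].$$
By (1.2), the distribution of $(X_n,X_{n+1})$ under $P$ dominates $\delta P_n\otimes P_{n+1}$. So conditioning over one unit of time, in either direction, contracts the mean-zero functions in $L^2(P)$ by the factor $1-\delta$. By the Markov property and lemma 5.1,
$$\|Q_t-P_t\|\le Ce^{-|t|/C}\|\nu-\rho_0\|.$$
Since $W\in L^1$, we get $|\mathcal W(Q-P)|\le C\|\nu-\rho_0\|^2$ on every interval.

Because $P$ is calibrated, for $m<n$ we have
$$\hat U(Q_m)-\hat U(P_m)\le\mathcal A_{m,n}(Q)-\mathcal A_{m,n}(P)+\hat U(Q_n)-\hat U(P_n).$$
Define
$$\mathcal R_n=\beta\hat U(Q_n)-\beta\hat U(P_n)+\int\log a_n\,d(Q_n-P_n).$$
By (1.3) and (1.4), the last inequality implies
$$\mathcal R_m\le\mathcal R_n+\operatorname{Ent}\big(Q|_{[m,n]}\,\big|\,R^v_{Q_m}\big)+C\|\nu-\rho_0\|^2 .$$
By the chain rule, this entropy is at most
$$\operatorname{Ent}(Q|P)=\operatorname{Ent}(\nu|\rho_0)\le C\|\nu-\rho_0\|^2.$$
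Also, $\mathcal R_n\to0$ as $n\to\pm\infty$, because $\hat U$ is uniformly continuous. Taking $m=0$ and $n\to\infty$ bounds $\mathcal R_0$ from above. Taking $n=0$ and $m\to-\infty$ bounds it from below. ∎

We shall use an arithmetic lemma of Mallet-Paret and Sell [18], in the form quoted in [16].

**(MS)** *For all $L,d>0$ there are arbitrarily large $N$ such that any two distinct points of $\{n\in\mathbb Z^3:\ \big||n|^2-N\big|\le L\}$ are at distance greater than $d$.*

The same is then true in $\mathbb Z^p$ for $p\le3$. Increasing $L$ by 1, we can take $N\in\mathbb N+\frac12$.

The next proof adapts the spatial averaging method of [18] to a forward-backward system. For reductions of ill-posed problems in a similar spirit, see [21].

**Lemma 5.3.** *Let $p\le3$. There is $N$ with the following property. For $P,P'$ calibrated on $\mathbb R$, let $z=(\xi,\eta)=(a-a',b-b')$, and let $z^-$ be its projection on the Fourier modes with $|n|^2<N$. Then $\|z_t\|\le2\|z_t^-\|$ for all $t$.*

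**Proof. Step 1: the equations.** Let $f=f_P$. Since $W\in L^1$ and $\rho_t\le C$, the functions $f_t$ lie in a fixed compact subset of $C(\mathbb T^p)$. In particular $f$ is bounded, so $a$ and $b$ are strong $L^2$ solutions of
$$\dot a=-\tfrac1{2\beta}\Delta a-\langle c,\nabla a\rangle-(f-\ell)a,\qquad\dot b=\tfrac1{2\beta}\Delta b-\langle c,\nabla b\rangle+(f-\ell)b,$$
where $\ell(t)=\int f_ta_t$. Subtracting the equations for $P'$, we get
$$\begin{aligned}\dot\xi&=-\tfrac1{2\beta}\Delta\xi-\langle c,\nabla\xi\rangle-(f-\ell)\xi-ra',\\ \dot\eta&=\tfrac1{2\beta}\Delta\eta-\langle c,\nabla\eta\rangle+(f-\ell)\eta+rb',\end{aligned}\tag{5.1}$$
with
$$r=\beta W*(\xi b+a'\eta)-(\ell-\ell').$$
Convolution with $W$ is a compact operator on $L^2$, and $|\ell-\ell'|\le C\|z\|$. By lemma 5.1, $ra'$ and $rb'$ therefore lie in $\|z\|\,\mathcal K$, for a fixed compact set $\mathcal K\subset L^2$.

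**Step 2: an invariant cone.** Let $N\in\mathbb N+\frac12$, and let $J$ be the Fourier multiplier $\operatorname{sign}(|n|^2-N)$. Put $\gamma=2\pi^2/\beta$, $f^0=f-\int f$, and
$$\mathcal Q=\langle J\xi,\xi\rangle-\tfrac12\|\eta\|^2,\qquad\theta(t)=\gamma N+\ell-\int f .$$
The operator $\langle c,\nabla\rangle$ is skew and commutes with $J$. Hence (5.1) gives
$$\tfrac12\dot{\mathcal Q}-\theta\mathcal Q\ge\gamma\sum_n\big||n|^2-N\big|\,|\hat\xi(n)|^2+\tfrac\theta2\|\eta\|^2-C\|\eta\|\|z\|-\langle J\xi,f^0\xi+ra'\rangle .\tag{5.2}$$

By compactness, there is $d$ such that every $f^0_t$ is uniformly within $\gamma/8$ of a trigonometric polynomial with frequencies $0<|n|\le d$. Given $L$, choose $N$ by (MS). Write $\xi=\xi^s+\xi^o$, where $\xi^s$ contains the modes with $\big||n|^2-N\big|\le L$.

Multiplication by such a polynomial does not couple any two modes of this shell. Therefore
$$|\langle J\xi^s,f^0\xi^s\rangle|\le\tfrac\gamma8\|z\|^2.$$
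If $N-L$ is large, the compactness of $\mathcal K$ also gives $|\langle J\xi^s,ra'\rangle|\le\frac\gamma8\|z\|^2$. So the last two terms of (5.2) are together at most
$$\tfrac\gamma4\|z\|^2+C(\|\xi^o\|+\|\eta\|)\|z\|\le\tfrac\gamma2\|z\|^2+C_1(\|\xi^o\|^2+\|\eta\|^2)$$
in modulus, with $C_1$ independent of $L$ and $N$. The first two terms on the right of (5.2) are together at least
$$\tfrac\gamma2\|\xi^s\|^2+\gamma L\|\xi^o\|^2+\tfrac\theta2\|\eta\|^2.$$
Fix $L$ with $\gamma L\ge C_1+\gamma/2$. Then fix $N$ as above, so large that also $\theta\ge2C_1+\gamma$. We obtain $\dot{\mathcal Q}\ge2\theta\mathcal Q$. Since $\mathcal Q$ is bounded on $\mathbb R$, it can never be positive.

**End of the proof.** With $z^+=z-z^-$, we have shown that
$$\|\xi^+\|^2\le\|\xi^-\|^2+\tfrac12\|\eta\|^2.$$
Reversing time exchanges the roles of $\xi$ and $\eta$ in (5.1). Hence also $\|\eta^+\|^2\le\|\eta^-\|^2+\frac12\|\xi\|^2$. Adding the two inequalities, we get $\|z\|^2\le2\|z^-\|^2+\frac12\|z\|^2$. ∎

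**Proof of theorem 5.** By lemma 1.1, the pairs $(\mu,\nu)$ joined by a calibrated law on $[0,1]$ form a closed subset of $\mathcal M\times\mathcal M$. Every $\mu$ is the first element of such a pair. By compactness, the bi-infinite chains of such pairs form a nonempty compact set. By concatenation, its projection on the zeroth coordinate is $\mathcal I(\hat U)$.

1) Let $h$ be $\log a_0-\log a'_0$ minus its mean. By lemma 5.1, $\nu=\rho_0'+\epsilon h$ is a probability density for all $\epsilon$ below a fixed positive constant. Apply lemma 5.2 at $\rho_0$ to $\nu$ and to $\rho_0'$, and at $\rho_0'$ to $\nu$. Subtracting the last two expressions from the first, the values of $\hat U$ cancel, and we find
$$\epsilon\|h\|^2\le C\big(\|\rho_0-\rho'_0\|^2+\epsilon^2\|h\|^2\big).$$
For $\epsilon$ small, this gives $\|h\|\le C\|\rho_0-\rho_0'\|$. Since $a_0=a_0'e^h/\int a_0'e^h$ and $h$ is bounded, point 1) follows. As $b=\rho/a$, we also get
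$$\|z_0\|\le C\|\rho_0-\rho_0'\| .\tag{5.3}$$

2) By (5.1) and lemma 5.3, $\|\dot z^-\|\le C\|z^-\|$. Gronwall's lemma then gives
$$\|z_t\|\le Ce^{C|t|}\|z_0\|\qquad\text{for all }t\in\mathbb R.\tag{5.4}$$
We now use parabolic smoothing, as Romanov does for attractors in [22]. Apply Duhamel's formula to (5.1), on $[0,1]$ for $\xi$ and on $[-1,0]$ for $\eta$. With (5.4), it yields $\|z_0\|_{H^1}\le C\|z_0\|$.

By lemma 5.1 and (5.3), the difference $\rho_0-\rho'_0=\xi_0b_0+a_0'\eta_0$ therefore lies in $\|\rho_0-\rho_0'\|\,\mathcal K'$, for a fixed compact set $\mathcal K'\subset L^2$. Choose $N_0$ so that, for every element of $\mathcal K'$, the modes with $|n|>N_0$ have norm at most $\frac12$. Then
$$\|\rho_0-\rho_0'\|\le C\max_{|n|\le N_0}|\hat\rho_0(n)-\hat\rho'_0(n)| .$$
Together with (5.3) and (5.4), this proves point 2). ∎
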